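\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{Cyclic bent functions by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For even $m$, a Boolean function $f$ on $\FF_{2^{m-1}}\times\FF_2$ is \emph{cyclic bent} when every sum $f(ax,s)+f(bx,s+\epsilon)$ with $a\neq b$ is bent. Ding, Mesnager, Tang and Xiong obtained such functions from arbitrary chains of subfields of $\FF_{2^{m-1}}$. The aim of this paper is a short, self-contained proof of their theorem in full generality. We complete a square to show that, up to a linear function, each sum is $f$ itself after a scaling and an explicit triangular change of variables. The kernels of the sums are never computed, and no result on spreads, prequasifields or permutation polynomials is needed.
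\end{abstract}

\section{Introduction}

Consider a Boolean function $g$ on an $n$-dimensional $\FF_2$-space $V$ with inner product $\langle\cdot,\cdot\rangle$, and its \emph{Walsh transform}
\[
\mathcal W_g(u)=\sum_{v\in V}(-1)^{g(v)+\langle u,v\rangle},\qquad u\in V.
\]
Following Rothaus \cite{Rot76}, one calls $g$ \emph{bent} if $\mathcal W_g(u)^2=2^n$ for all $u$. For odd $n$, one calls $g$ \emph{semi-bent} if $\mathcal W_g(u)^2\in\{0,2^{n+1}\}$ for all $u$.

From now on, $m$ is an even positive integer and $F=\FF_{2^{m-1}}$. A Boolean function $f$ on $F\times\FF_2$ is \emph{cyclic bent} if
\begin{equation}\label{eq:sum}
f(ax,s)+f(bx,s+\epsilon)
\end{equation}
is a bent function of $(x,s)$ whenever $a,b\in F$ are distinct and $\epsilon\in\FF_2$. The notion is due to Ding, Mesnager, Tang and Xiong \cite{DMTX18}, who applied it to codebooks, mutually unbiased bases, sequences, codes and designs. Their main theorem, restated below as Theorem~\ref{thm:main}, produces cyclic bent functions from any chain of subfields of $F$. It covers the functions of Kerdock \cite{Ker72} and of Zhou, Ding and Li \cite{ZDL14}.

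We know of three earlier approaches to this theorem and its close relatives:
\begin{itemize}
\item The proof in \cite{DMTX18} describes the kernel of the bilinear form of (\ref{eq:sum}) by two equations. Given a nonzero solution, it multiplies one equation by the unknown, selects a subfield depending on the solution, takes the trace to that subfield, and factors the result to reach a contradiction.
\item The later version with Abdukhalikov \cite{ADMTX21} links quadratic cyclic bent functions to prequasifields and uses those of Kantor and Williams \cite{KW10}. These arise by repeatedly changing fields and passing between symplectic and orthogonal spreads; see \cite{CCKS97,Kan12}.
\item Laigle-Chapuy \cite{LC07}, extending work of Blokhuis et al.\ \cite{BCHO01}, and Dempwolff and M\"uller \cite{DM13} built permutation polynomials $xL(x)$ from the same kind of sums of traces. Their injectivity is closely related to the kernel problem of \cite{DMTX18}. It has a short proof by induction along the chain, in which a quadratic equation is examined at each step. Wu and Liu \cite{WL13} inverted these polynomials by splitting the field into kernels of traces.\footnote{Our account of \cite{ADMTX21} rests on its abstract. For \cite{KW10} and \cite{BCHO01,DM13,LC07} we follow the descriptions in \cite{Kan12} and \cite{WL13}, respectively.}
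\end{itemize}

Each approach must establish that a whole family of equations has only trivial solutions, or that a whole family of subspaces meet trivially. We replace that step by one identity. After scaling so that $a+b=1$, we show that
\begin{equation}\label{eq:identity}
f(ax,s)+f(bx,s+\epsilon)=f(x+N(x),s)+(\text{a linear function}),
\end{equation}
where $N$ is an explicit, strictly triangular linear map depending on $a$. It then suffices to know that the single function $f$ is bent, which is visible from its bilinear form.

The decomposition of $F$ that we use, and the observation that $xL(x)$ is triangular with respect to it, are due to Wu and Liu \cite[Section 4]{WL13}. The bilinear form of $f$ comes from a standard computation that also appears in \cite{DMTX18}. We prove everything we need of both. Our contribution is the identity (\ref{eq:identity}), which to our knowledge has not appeared before.

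Section~\ref{sec:pre} collects elementary facts on quadratic functions and traces. Section~\ref{sec:main} states and proves the theorem and draws two consequences. Section~\ref{sec:conc} sums up.

\section{Preliminaries}\label{sec:pre}

Throughout, ``linear'' means $\FF_2$-linear. Adding a linear function, or making an invertible linear substitution, only permutes the values of a Walsh transform. Both operations therefore preserve bentness and semi-bentness.

Let $q\colon V\to\FF_2$ be quadratic with $q(0)=0$, so that its \emph{polar form} $q(v+z)+q(v)+q(z)$ is bilinear. Let $R$ be the kernel of this form. Squaring the Walsh sum gives
\[
\mathcal W_q(u)^2=2^n\sum_{z\in R}(-1)^{q(z)+\langle u,z\rangle},
\]
and $q$ is linear on $R$. This yields the usual criterion \cite{Car10}: $q$ is bent exactly when $R=0$, and semi-bent exactly when $\dim R=1$.

Fix $l\ge1$ and positive integers $1=e_0\mid e_1\mid\cdots\mid e_l=m-1$. Put $F_j=\FF_{2^{e_j}}$ and $d_j=(m-1)/e_j$. Let
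\[
T_j(x)=\sum_{i=0}^{d_j-1}x^{2^{ie_j}}
\]
be the trace from $F$ to $F_j$, and write $\tr=T_0$. Define
\[
W_0=\FF_2,\qquad W_j=F_j\cap\ker T_{j-1}\quad(1\le j\le l).
\]
For $j\geq 1$, the set $W_j$ is a vector space over $F_{j-1}$. Every $d_j$ is odd, so $T_j$ fixes $F_j$ pointwise. Hence $F_j=F_{j-1}\oplus W_j$ for $j\ge1$, and
\[
F=W_0\oplus W_1\oplus\cdots\oplus W_l .
\]
We write $x_j$, $y_j$, $a_j$ for the components in $W_j$ of elements $x,y,a\in F$. By transitivity of the trace,
\begin{equation}\label{eq:proj}
T_i(x)=x_0+\cdots+x_i ,
\end{equation}
and in particular $\tr(x)=x_0$. If $w\in W_j$ and $k\in F_{j-1}$, then $T_{j-1}(kw)=kT_{j-1}(w)=0$ and $T_{j-1}(kw^2)=kT_{j-1}(w)^2=0$. Thus
\begin{equation}\label{eq:zero}
\tr(kw)=\tr(kw^2)=0\qquad(w\in W_j,\ k\in F_{j-1},\ j\ge1).
\end{equation}
Since $W_i\subseteq F_{j-1}$ for $i<j$, distinct summands are orthogonal under the trace form. In other words,
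\begin{equation}\label{eq:orth}
\tr(wy)=\tr(wy_j)\qquad(w\in W_j,\ y\in F).
\end{equation}

\section{Cyclic bent functions from a chain of subfields}\label{sec:main}

This section gives the construction of \cite{DMTX18} with its new proof, followed by two by-products of the argument.

\subsection{The construction and its proof}

Choose $\gamma_j\in F_j$ for $0\le j\le l-1$, subject to
\begin{equation}\label{eq:gamma}
\gamma_0+\cdots+\gamma_j\neq0\qquad(0\le j\le l-1).
\end{equation}
For $x\in F$ and $s\in\FF_2$, set
\[
Q_j(x)=\tr\left(\sum_{i=1}^{(d_j-1)/2}x^{2^{ie_j}+1}\right),\qquad
Q(x)=\sum_{j=0}^{l-1}Q_j(\gamma_jx),
\]
and
\begin{equation}\label{eq:f}
f(x,s)=Q(x)+s\,\tr(x).
\end{equation}

\begin{theorem}[{\cite[Theorem III.4]{DMTX18}}]\label{thm:main}
For every even $m$, every chain $1=e_0\mid\cdots\mid e_l=m-1$ and all $\gamma_j\in F_j$ satisfying (\ref{eq:gamma}), the function $f$ in (\ref{eq:f}) is cyclic bent.
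\end{theorem}

\begin{remark}
The case $l=1$ is Kerdock's function \cite{Ker72}, and the case $l=2$ gives the functions of \cite{ZDL14}.
\end{remark}

Two lemmas precede the proof. Let $B(x,y)=Q(x+y)+Q(x)+Q(y)$, and put
\[
c_0=0,\qquad c_j=(\gamma_0+\cdots+\gamma_{j-1})^2\in F_{j-1}\quad(1\le j\le l).
\]
Condition (\ref{eq:gamma}) says that $c_1,\ldots,c_l$ are nonzero.

\begin{lemma}\label{lem:polar}
For all $x,y\in F$,
\begin{equation}\label{eq:B}
B(x,y)=\sum_{j=0}^l\tr(c_jx_jy)=\sum_{j=0}^l\tr(c_jx_jy_j).
\end{equation}
Moreover, $f$ is bent.
\end{lemma}

\begin{proof}
We have $\tr(xy^{2^{ie_j}})=\tr(x^{2^{(d_j-i)e_j}}y)$. As $i$ runs from $1$ to $(d_j-1)/2$, the numbers $i$ and $d_j-i$ cover $1,\ldots,d_j-1$ once each. So the polar form of $Q_j$ is $\tr\big((x+T_j(x))y\big)$. Since $\gamma_j\in F_j$, equation (\ref{eq:proj}) gives
\[
B(x,y)=\sum_{j=0}^{l-1}\tr\big(\gamma_j^2(x_{j+1}+\cdots+x_l)\,y\big).
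\]
Collecting terms and applying (\ref{eq:orth}) yields (\ref{eq:B}).

The polar form of $f$ at $(x,s)$ and $(y,t)$ is therefore
\begin{equation}\label{eq:Bf}
\tr\big((s+c_1x_1+\cdots+c_lx_l)\,y\big)+x_0t .
\end{equation}
The elements $s,c_1x_1,\ldots,c_lx_l$ lie in $W_0,W_1,\ldots,W_l$, respectively. If (\ref{eq:Bf}) vanishes for all $(y,t)$, then each of them is zero, and so is $x_0$. Hence $(x,s)=(0,0)$, and $f$ is bent.
\end{proof}

The second lemma supplies the shift that completes the square.

\begin{lemma}\label{lem:shift}
Fix $a\in F$ and define a linear map $N\colon F\to\ker\tr$ by
\[
N(x)=\sum_{j=1}^l\lambda_j(x)\,a_j,\qquad\text{where}\quad
\lambda_j(x)=\frac1{c_j}\sum_{i=0}^{j-1}(c_i+c_j)\,x_i\in F_{j-1}.
\]
Then

(1) $x\mapsto x+N(x)$ is a permutation of $F$;

(2) $Q(N(x))$ is linear in $x$;

(3) $B(x,ax)+B(x,N(x))$ is linear in $x$.
\end{lemma}

\begin{proof}
The component of $N(x)$ in $W_j$ is $\lambda_j(x)a_j$ for $j\ge1$, and $0$ for $j=0$.

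(1) Since $\lambda_j(x)$ depends only on $x_0,\ldots,x_{j-1}$, the map $N$ is strictly triangular.

(2) By (\ref{eq:B}) and (\ref{eq:zero}), the polar form of $Q(N(x))$ is
\[
B(N(x),N(y))=\sum_{j=1}^l\tr\big(c_j\lambda_j(x)\lambda_j(y)\,a_j^2\big)=0 .
\]

(3) Since $c_j\lambda_j(x)x_j\in W_j$, equations (\ref{eq:B}) and (\ref{eq:orth}) give
\[
B(x,N(x))=\sum_{j=1}^l\tr\big(c_j\lambda_j(x)x_j\,a\big)
=\sum_{i<j}\tr\big(a(c_i+c_j)x_ix_j\big)
=\sum_{i\neq j}\tr(ac_jx_ix_j),
\]
where $0\le i,j\le l$. By (\ref{eq:B}), $B(x,ax)$ is the last sum taken over \emph{all} pairs $(i,j)$. The difference is $\sum_j\tr(ac_jx_j^2)$, which is linear because squaring is additive.
\end{proof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $a\neq b$ in $F$ and $\epsilon\in\FF_2$. Substituting $x/(a+b)$ for $x$, we may assume that $b=a+1$. Write $\equiv$ for equality up to a linear function of $x$. Parts (2) and (3) of Lemma~\ref{lem:shift}, together with $\tr(N(x))=0$, give
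\begin{align*}
f(ax,s)+f(bx,s+\epsilon)
&=Q(ax)+Q(x+ax)+s\,\tr(x)+\epsilon\,\tr(bx)\\
&\equiv Q(x)+B(x,ax)+s\,\tr(x)\\
&\equiv Q(x)+B(x,N(x))+Q(N(x))+s\,\tr(x)\\
&=f(x+N(x),s).
\end{align*}
The last function is bent by Lemma~\ref{lem:polar} and Part (1) of Lemma~\ref{lem:shift}.
\end{IEEEproof}

\begin{remark}
Any two quadratic bent functions on the same space agree up to a linear substitution and an affine function. Some identity of the shape (\ref{eq:identity}) must therefore hold once the theorem is known. The point of Lemma~\ref{lem:shift} is that a substitution can be written down beforehand. For Kerdock's function it is simply $x\mapsto x+\tr(x)\,(a+\tr(a))$.
\end{remark}

\subsection{Two consequences}

The first consequence shows that condition (\ref{eq:gamma}) cannot be weakened.

\begin{corollary}
Suppose that $e_0<e_1<\cdots<e_l$, and define $f$ by (\ref{eq:f}) with arbitrary $\gamma_j\in F_j$. Then $f$ is cyclic bent if and only if it is bent, and this happens if and only if (\ref{eq:gamma}) holds.
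\end{corollary}

\begin{proof}
If (\ref{eq:gamma}) holds, then $f$ is cyclic bent by Theorem~\ref{thm:main}. If $f$ is cyclic bent, taking $(a,b)=(1,0)$ in (\ref{eq:sum}) shows that it is bent. Finally, (\ref{eq:Bf}) was derived without using (\ref{eq:gamma}). If $c_j=0$ for some $j\ge1$, the kernel of (\ref{eq:Bf}) contains the nonzero space $W_j\times\{0\}$, so $f$ is not bent.
\end{proof}

The second recovers the cyclic semi-bent functions of \cite[Corollary VII.6]{DMTX18}.

\begin{corollary}
If (\ref{eq:gamma}) holds, then $Q(ax)+Q(bx)$ is semi-bent for all distinct $a,b\in F$.
\end{corollary}

\begin{proof}
By (\ref{eq:B}), the kernel of $B$ is $W_0=\FF_2$, so $Q$ is semi-bent. Scale so that $a+b=1$, and put $s=\epsilon=0$ in (\ref{eq:identity}).
\end{proof}

\section{Summary and concluding remarks}\label{sec:conc}

We have proved the theorem of Ding, Mesnager, Tang and Xiong for all chains and all admissible coefficients. The proof rests on two observations:
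\begin{enumerate}
\item The polar form of $Q$ is diagonal with respect to $F=W_0\oplus\cdots\oplus W_l$. The hypothesis on the $\gamma_j$ says exactly that the coefficients $c_1,\ldots,c_l$ are nonzero, so $f$ is bent.
\item When $a+b=1$, the sum (\ref{eq:sum}) equals $f(x,s)+B(x,ax)$ up to a linear function, and the cross term $B(x,ax)$ is absorbed by a triangular shift of $x$.
\end{enumerate}
Apart from a scaling, the only maps whose invertibility must be checked are one diagonal map and one unitriangular map. The system of equations in $a$ and $b$, the choice of a subfield adapted to a solution, and the quadratic equation at each level of the chain are no longer needed.

\end{document}
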